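\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dep}{dep}

\title{Clifford circuits of asymptotically optimal depth on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Clifford operator on $n$ qubits arranged in a line has a
nearest-neighbor circuit of CNOT depth $2n+o(n)$, without ancillas or
measurements. The constant $2$ is optimal. The best earlier bound was $6n$.
The proof treats a circuit as a gallery of nondegenerate flags in a symplectic
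space over $\F$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $V=\F^{2n}$ be the orthogonal sum of $n$ symplectic planes, which represent
$n$ qubits on a line. Up to Pauli operators and phases, a Clifford operator on
these qubits is an element of $\mathrm{Sp}(V)$. Consider circuits made of
one-qubit Clifford gates and of CNOT gates between neighboring qubits. The
\emph{depth} of such a circuit is its number of layers of disjoint CNOT gates;
one-qubit gates are not counted. Write $\dep(n)$ for the least depth which
suffices for every Clifford operator.

Bounds for $\dep(n)$ have been improved many times. Kutin, Moulton and Smithline
\cite{KMS} implemented every linear reversible map in depth $5n$. With the normal
form of Aaronson and Gottesman \cite{AG}, this gives $\dep(n)\le25n$. The bound
was lowered to $14n-4$ by Maslov and Roetteler \cite{MR}, to $9n$ by Bravyi and
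Maslov \cite{BM}, and to $7n-4$ by Maslov and Yang \cite{MY}; see also
\cite{GMV}. Very recently, Goubault de Brugi\`ere, Javadi-Abhari, Cam and Martiel
\cite{GJCM} reached $6n$, and asked whether $5n$ is possible. For all-to-all
connectivity, the leading term of the worst-case depth was found by Tamiya
\cite{Tam}. We find it for the line.

\begin{thm}\label{main}
For $n\ge3$, we have $2n-2\le\dep(n)\le2n+o(n)$.
\end{thm}

In particular, the question of \cite{GJCM} has a positive answer for large $n$.
The lower bound is the usual cut argument, as in \cite{KMS}, so the content of
the theorem is the upper bound. It has the following consequences.

\begin{cor}\label{cor}
\textup{(i)} On any connectivity graph with a Hamiltonian path, every Clifford
operator has a circuit of depth at most $2n+o(n)$, with at most $n^2+o(n^2)$
CNOT gates.

\textup{(ii)} If one-qubit Clifford gates are allowed, the worst-case depth of
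linear reversible maps on a line is $2n+o(n)$.
\end{cor}

Part (i) also improves, for large $n$, the bound $4n$ obtained by Maslov
\cite{Mas} for certain square lattices. Our proof is an existence proof. We give
neither an explicit error term nor an efficient algorithm, and we say nothing
about circuits made of CNOT gates alone.

A circuit moves one flag of $V$ to another through flags whose even-dimensional
members are nondegenerate. Without that condition, a sorting network would do,
as in \cite{KMS}. The condition can fail in two ways. First, over $\F$ each step
fails by accident with constant probability. We deal with this by solving linear
equations for the one-qubit gates. Second, for special operators the natural
intermediate subspaces have large radicals. We show that the solutions of those
equations can be made to scramble the flags as a random gallery would, and that
this scrambling is just fast enough to remove the radicals.

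Several ingredients have precedents. Linear equations for phase gates in a fixed
CNOT skeleton appear in \cite{MR,MY}, and a random shift of low rank appears in
\cite{Tam}. Lemma~\ref{mincut} is a cut-set bound in the spirit of \cite{ADT}.
Lemma~\ref{solve} uses the planting argument from random constraint
satisfaction; see \cite{AC}.

\subsection*{Leitfaden}
Sections~\ref{s:not} and~\ref{s:rev} set up the language, and
Section~\ref{s:rand} collects facts on random matrices. In Section~\ref{s:ins} we
move a random subspace to one end of the line at the optimal rate.
Section~\ref{s:cross} replaces randomness by a rank hypothesis. In
Section~\ref{s:approx} these circuits are assembled so as to implement any
operator up to an error of rank $o(n)$. The error is removed in
Section~\ref{s:main}, and Section~\ref{s:cor} proves the corollary.

\section{Notation}\label{s:not}

All vector spaces are over $\F$ and have dimension $O(n)$. Every object belongs
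to an arbitrary sequence indexed by $n$, and estimates are uniform in the indices
attached to it. We suppress the rounding of dimensions to even integers. We write
$s_+=\max(s,0)$, and ``a.a.s.'' means with probability $1-o(1)$.

If an assertion holds with errors at most $\varepsilon n$ for each fixed
$\varepsilon>0$, then it holds with errors $o(n)$. This is what we mean by letting
a parameter tend \emph{slowly} to its limit. While its parameters are fixed, each
of our constructions has a bounded number of steps, so errors $o(n)$ may be added.

Symplectic forms are denoted by $\omega$. Let $\rk(X,X')$ be the rank of $\omega$
on $X\times X'$, and put $\rk X=\rk(X,X)$. Call $X$ \emph{almost nondegenerate} if
$\rk X=\dim X-o(n)$. Write $X\approx X'$ if $\dim(X+X')/(X\cap X')=o(n)$. A
\emph{flag} of length $D$ is an increasing family $(Y_d)_{0\le d\le D}$ with
$\dim Y_d=d+o(n)$. We put $Y_d=Y_D$ for $d>D$. Both notions above apply to flags
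member by member.

\section{Review of circuits as galleries}\label{s:rev}

\subsection{Frames and gates}
A \emph{frame} of a symplectic space $H$ of dimension $w$ is a chain
$0=E_0\subset E_2\subset\dots\subset E_w=H$ of nondegenerate subspaces with
$\dim E_x=x$. We call $x$ the \emph{level}, and put $E_{x+1}=E_x$ for even $x$.
The \emph{component} of a vector or subspace in $(x,y]$ is its orthogonal
projection to $E_y\cap E_x^\perp$. The planes $E_{2b}\cap E_{2b-2}^\perp$ are the
\emph{sites}. Each site is understood to carry a basis.

A \emph{gate} at level $x$ replaces $E_x$ by another nondegenerate subspace
between $E_{x-2}$ and $E_{x+2}$ which meets $E_x$ in a hyperplane. The new lower
site is $\langle p,q+r\rangle$, where $p,q$ is a basis of the old one and $r\ne0$
lies in the next site. So a gate is precisely a CNOT, up to one-qubit gates. A
circuit is a word in these changes of basis, and can be applied to any frame. If
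$F$ is the standard frame of $V$, implementing $g$ amounts to moving $F$ to $gF$.

A \emph{patch} on $(x,y]$ is a circuit of depth $O(y-x)$ which makes a prescribed
symplectic change of basis there. Patches exist by any of the linear bounds
quoted above. A \emph{correction} is a symplectic change of basis $h$ such that
$h-1$ has rank $o(n)$. Inserting or deleting boundedly many corrections changes
all later frames only up to $\approx$. We may therefore use corrections freely in
proving approximate statements.

\begin{lem}\label{match}
\textup{(a)} An almost nondegenerate flag of length $\dim H$ is $\approx$ a frame.

\textup{(b)} If $X\approx X'$ are nondegenerate of equal dimension, a correction
takes $X$ to $X'$.

\textup{(c)} Two frames $E\approx E'$, with their bases, differ by a correction
and disjoint patches of length $o(n)$.
\end{lem}

\begin{proof}
For (a), take $K$ equally spaced members. In each, choose a complement of the
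radical containing the complement chosen before. Refine to a frame, and let
$K\to\infty$ slowly. For (b), choose nondegenerate subspaces of codimension $o(n)$
in $X\cap X'$ and in $X^\perp\cap X'^\perp$. Apply Witt's theorem in the
orthogonal complement of their sum. For (c), apply (b) successively at $K$ equally
spaced levels, each time orthogonally to the member already matched. Then use
patches between these levels, and let $K\to\infty$ slowly.
\end{proof}

A circuit \emph{connects} two flags if it moves a frame $\approx$ the first to a
frame $\approx$ the second. By (c), such circuits can be concatenated at an extra
depth $o(n)$.

\subsection{Timings}
A \emph{timing} gives each gate a real time $t$, so that of two gates sharing a
site the later one has time larger by at least $1$. If all times lie in an
interval of length $T$, the depth is at most $T+1$.

A \emph{shear} is a continuous function $\psi(x)$ with slopes $\pm\frac12$ and
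boundedly many breakpoints, all at even levels. Put $\theta=1$ if the slope is
$+\frac12$ throughout the levels considered, and $\theta=0$ otherwise. A circuit
\emph{fits} a region of the $(x,u)$-plane if it has a timing for which every point
$(x,t-\psi(x))$ is within $o(n)$ of the region. Suppose boundedly many circuits
connect successive flags, and fit regions lying between successive graphs of
$1$-Lipschitz functions of $x$. Then their timings combine after shifts by $o(n)$.
The patches of Lemma~\ref{match}(c) are placed along the graphs.

We use two symmetries. \emph{Time reversal} runs a circuit backwards.
\emph{Reflection} replaces each subspace by its orthogonal complement, and $x$ by
$w-x$. Each changes the sign of the slopes of $\psi$.

\section{Random matrices and a cut-set bound}\label{s:rand}

\subsection{Three lemmas}

\begin{lem}\label{gram}
Let $x_1,\dots,x_k$ be independent, each uniform in a coset of a subspace $N$.
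Suppose that an alternating form on the ambient space has rank at least $3k$ on
$N$. Then the Gram matrix of the $x_i$ is within $2^{-k}$ of uniform in total
variation.
\end{lem}

\begin{proof}
The functionals defined on $N$ by the $x_i$ are linearly independent, except with
probability at most $2^{-2k}$. While those with $i<j$ are independent, the
pairings of $x_j$ with these $x_i$ are uniform.
\end{proof}

\begin{lem}\label{blowup}
Let $\mathcal S\subset(\F^w)^k$ have density $2^{-o(n^2)}$, where
$k,w=\Theta(n)$. Then a uniform $w\times k$ matrix a.a.s.\ differs from an element
of $\mathcal S$ by a matrix of rank $o(n)$.
\end{lem}

\begin{proof}
Put $r=\varepsilon n$, and let $\pi\colon\F^w\to\F^{w-r}$ be a uniform linear
surjection. We use the leftover hash lemma \cite{ILL}: if $z$ is independent of
$\pi$ and takes no value with probability above $p$, then $(\pi,\pi z)$ is within
$(2^{w-r}p)^{1/2}$ of uniform.

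Let $(z_1,\dots,z_k)$ be uniform in $\mathcal S$. Let $p_i$ be the conditional
probability of the observed $z_i$ given the earlier columns. Then
$\sum\log_2(2^wp_i)=o(n^2)$, and a.a.s.\ every $2^wp_i$ is at least $n^{-2}$.
Hence a.a.s.\ only $o(n)$ columns have $2^wp_i>2^{r/2}$. Replace these by fresh
uniform vectors, and call the result $z'$. Given the past, $z'_i$ takes no value
with probability above $2^{1+r/2-w}$. So $(\pi,\pi z')$ is within $2k\,2^{-r/4}$
of uniform. We can therefore couple it with a uniform matrix $z''$ so that
a.a.s.\ $\pi z''=\pi z'$. Then $z''-z$ has rank at most $r+o(n)$. Let
$\varepsilon\to0$ slowly.
\end{proof}

\begin{lem}\label{mincut}
Let $\beta$ be a bilinear form and $0=N_0\subset N_1\subset\dots\subset N_p$ a
chain of subspaces, with $p=O(n)$. Let $x_i\in N_i$ be independent and uniform.
For $I,J\subset\{1,\dots,p\}$ put
\[
\mu=\min_{s,u}\bigl(\rk_\beta(N_s,N_u)+|I_{>s}|+|J_{>u}|\bigr).
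\]
The matrix $(\beta(x_i,x_j))_{I\times J}$ has rank at most $\mu-4r$ with
probability at most $(p+1)^{2r}2^{-r^2}$.
\end{lem}

\begin{proof}
Append $e=|I|-\mu+3r$ independent uniform columns. In the event considered, the
enlarged matrix has an $r$-dimensional space of row relations. Take a reduced
echelon basis $\lambda_1,\dots,\lambda_r$ of it, with last nonzero positions
$i_1<\dots<i_r$. Given $i_h$, there are at most $2^{|I|-|I_{>i_h}|}$ choices of
$\lambda_h$.

Fix the $\lambda_h$. The vectors $y_h=\sum_i\lambda_{hi}x_i$ are uniform in
$N_{i_h}$. They are independent of each other and of the $x_j$ with
$j\notin\{i_1,\dots,i_r\}$. Let $u_h$ be the largest $u$ such that, on $N_u$, the
functional $\beta(y_h,\cdot)$ lies in the span of those of $y_1,\dots,y_{h-1}$. A
given value of $u_h$ has conditional probability at most
$2^{r-\rk_\beta(N_{i_h},N_{u_h})}$. The $r$ functionals have rank
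$\#\{h:u_h<j\}$ on $N_j$. So they kill all $x_j$ with
$j\in J\setminus\{i_1,\dots,i_r\}$ with probability at most
$\prod_h2^{r-|J_{>u_h}|}$. The appended columns contribute $2^{-re}$. Altogether
each $h$ contributes at most $2^{|I|-\mu+2r-e}=2^{-r}$. Now sum over the $i_h$ and
$u_h$.
\end{proof}

\subsection{Tests, costs and ages}
A \emph{test} on a space $H$ is a function $\rho(X,X')$ of two subspaces, equal to
the rank on $(Z\oplus X)\times(Z\oplus X')$ of a fixed bilinear form on some space
$Z\oplus H$. Tests are monotone, and change by at most $1$ when a vector is added
to one argument. We get new tests by pulling back along a linear map, by adding
fixed subspaces to the arguments, or by fixing one argument. Families of tests
always have $n^{O(1)}$ members.

\begin{dfn}
Fix a family of tests and an increasing chain $(Y_y)_{y\ge0}$. The subspaces $X$
of a family have \emph{costs} $c_X(y)$ over the chain if, for all tests and all
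$X,X'$ in the family,
\begin{equation}\label{cost}
\rho(X,X')\ge\min_{y,z}\bigl(\rho(Y_y,Y_z)+c_X(y)+c_{X'}(z)\bigr)-o(n).
\end{equation}
Subspaces $X_d$ have \emph{age} $\tau\ge0$ over the chain if they have the costs
\[
\nu_\tau(d,y)=\max\Bigl\{0,\ d-y,\ \min\bigl(d,\tfrac12(\tau+d-y)\bigr)\Bigr\}.
\]
\end{dfn}

Subspaces produced in different steps can be treated as one family. To do so, at
each step we add the tests obtained by fixing one argument at a subspace already
present. This will be done without comment. The dimension of our chains grows at
rate at most $1$, up to $o(n)$. Since $\nu_\tau(d,y)\ge(d-y)_+$, any age therefore
gives
\begin{equation}\label{mono}
\rho(X_d,X_e)\ge\rho(Y_d,Y_e)-o(n).
\end{equation}

\begin{lem}\label{add}
Let $c\ge(d-y)_+$. If $c\ge d$ or $\tau'+d\le\tau+y+2c$, then
$c+\nu_\tau(y,z)\ge\nu_{\tau'}(d,z)$ for all $z$.
\end{lem}

\begin{proof}
The left side is at least $(d-z)_+$. If $c\ge d$ or $\nu_\tau(y,z)\ge y$, it is at
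least $d$. Otherwise it is at least $c+\frac12(\tau+y-z)\ge\frac12(\tau'+d-z)$.
\end{proof}

Taking $c=\nu_\sigma(d,y)$, we see that ages add in successive steps with a common
largest member. An index beyond the end of a chain denotes that member, and is
matched with a large index at no cost.

\begin{cor}\label{span}
Let $Y$ be a flag, and draw $O(n)$ independent uniform vectors from members of
$Y$. For a subspace $X$ spanned by a member $Y_{d_0}$ and some of these vectors,
let $c_X(y)$ be $(d_0-y)_+$ plus the number of its vectors drawn from members of
index above $y$. For fixed $\eta>0$, a given test and two such subspaces,
\eqref{cost} holds with error $\eta n$, except with probability
$2^{-\Omega(n^2)}$. This remains true after conditioning on an event of
probability $2^{-O(n)}$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{mincut} to the chain $Z\oplus Y_y$, with repetitions. In place of
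$Z\oplus Y_{d_0}$, use $\dim Z$ random vectors of $Z$ and, for each $y\le d_0$,
another $\dim Y_y/Y_{y-1}$ random vectors of $Z\oplus Y_y$.
\end{proof}

For example, a \emph{random refinement} replaces the members between $Y_{d_0}$ and
$Y_{d_1}$ by a uniform flag, or by a uniform frame if $Y$ is a frame. The new
member of index $d$ has cost $d-d_0$ at $d_0$ and cost $0$ at $d_1$. No other
indices are needed in \eqref{cost}.

\section{Insertion of a random subspace}\label{s:ins}

Let $E$ be a frame of $H$, with $\dim H=w$. Fix a shear and a family of tests.

\begin{dfn}
Let $L\subset H$ have dimension $k+o(n)$. A circuit from $E$ to $E'$
\emph{inserts} $L$ if $E'_k\approx L$, if the subspaces $X_d=E'_{k+d}$ have age
$\theta k$ over the chain $(L+E_y)_y$, and if it has a timing with
\[
-o(n)\le t+x-\psi(x)\le2k+o(n).
\]
\end{dfn}

\begin{prop}\label{random}
Let $k,w=\Theta(n)$ with $k\le w/4$. Let $l=(l_1,\dots,l_k)$ be uniform in $H^k$,
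with span $L$. The tests may be random and may depend on $l$ in any way. Then
a.a.s.\ some circuit inserts $L$.
\end{prop}

\subsection{Staircases}
Write $w=2m$, and let $v_{1-b},s_b$ be the basis of the $b$th site. Put
\[
\Pi=\{(a,b)\in\mathbb Z^2:\ |a|<b<m,\ a+b\le k\}.
\]
For $\gamma\in\F^\Pi$, define recursively $v_b=s_b+\sum_a\gamma_{ab}v_a$ for
$1\le b<m$. For $|a|\le b<m$ and $a+b\le k$, put
\[
X(a,b)=\langle l_1,\dots,l_{a+b},\ v_{a+1},\dots,v_b\rangle.
\]
Thus $X(-b,b)=E_{2b}$ and $X(b,b)=\langle l_1,\dots,l_{2b}\rangle$. Call
$(l,\gamma)$ \emph{valid} if each $X(a,b)$ has rank $2b$.

A valid pair defines frames $E^j$ by $E^j_{2b}=X(\min(j-b,b),b)$. We have $E^0=E$
and $E^k_k=L$. To pass from $E^{j-1}$ to $E^j$, replace $X(a-1,b)$ by $X(a,b)$,
with $a=j-b$, for $b=m-1,\dots,\lceil j/2\rceil$. Each replacement is a gate or
does nothing, and $t=2j-b$ is a timing. Note that $t+x-x/2=2j$.

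Given $E^{j-1}$, the hyperplane
$\langle l_1,\dots,l_{j-1},v_{a+1},\dots,v_b\rangle$ of $X(a-1,b)$ contains
$E^{j-1}_{2b-2}$. Its radical is therefore spanned by a vector $p_{ab}$ in the
$b$th site of $E^{j-1}$, and
\begin{equation}\label{face}
\rk X(a,b)=2b\iff\omega(l_j,p_{ab})=1.
\end{equation}
These are independent affine equations for $l_j$. Hence every $\gamma$ is valid
for exactly $2^{wk-|\Pi|-k/2}$ tuples $l$, and there are $2^{wk-k/2}$ valid pairs.

\begin{lem}\label{solve}
A.a.s.\ there are a tuple $f$ of rank $o(n)$ and a $\gamma$ such that
$(l+f,\gamma)$ is valid.
\end{lem}

\begin{proof}
Fix $l$ and $v_1,\dots,v_{b-1}$, valid so far. For $(a,b)\in\Pi$, let $\pi_a$ be
the orthogonal projection to $X(a,b-1)^\perp$. The condition on $X(a,b)$ reads
$\omega(l_{a+b},\pi_av_b)=1$. This is a square affine system for
$(\gamma_{a'b})_{a'}$, with lower triangular matrix
\[
\Phi_b(a,a')=\omega(l_{a+b},\pi_av_{a'}).
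\]

Choose a valid pair uniformly: first $\gamma$, and then $l_1,l_2,\dots$ subject to
\eqref{face}. Let $j=a+b$ and $0\le i<m-b$. The vector $v_{a-i}$ lies in
$E^{j-1}_{2(b+i)}$, but not in the hyperplane which defines $p_{a-i,b+i}$. So the
vectors $\pi_av_{a-i}$ and all the $p_{j-b',b'}$ are linearly independent.
Consequently the entries of $\Phi_b$ with $0\le a-a'<m-b$ are independent and
uniform.

A uniform lower triangular $r\times r$ matrix has a kernel of expected size
$1+r/2$, so its expected corank is at most $\log_2(1+r)$. The corank of $\Phi_b$
is at most the sum of the coranks of its diagonal blocks of size at most $m-b$.
Hence
\[
\mathbb E\sum_b\operatorname{corank}\Phi_b
\le\sum_b\Bigl(1+\frac k{m-b}\Bigr)\log_2(1+k)=O(n\log^2n).
\]
Thus, for some $S=O(n\log^2n)$, at least half of the valid pairs have total corank
at most $S$. Given $l$, choose $v_1,v_2,\dots$ uniformly among the solutions, as
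long as there are any. Each such pair is reached with probability at least
$2^{-S}$, so $l$ occurs in at most $2^S$ of them. The tuples which admit a valid
$\gamma$ therefore have density at least $2^{-k/2-S-1}$. Apply
Lemma~\ref{blowup}.
\end{proof}

For $k/2\le b<m$ and $d=2b-k$, put
\[
Y_d(\gamma)=\langle v_{k-b+1},\dots,v_b\rangle,\qquad
\Pi_d=\{(a',b')\in\Pi:\ a'\le k-b,\ b'\le b\}.
\]
Then $E^k_{k+d}=L+Y_d(\gamma)$. At most $k$ values of $b'$ occur in $\Pi_d$. The
span of $v_{a+1},\dots,v_b$ depends only on the $\gamma_{a'b'}$ with $a'\le a$ and
$b'\le b$. So $Y_d(\gamma)$ and the equations \eqref{face} indexed by $\Pi_d$
involve $\gamma$ only through its restriction to $\Pi_d$.

\begin{lem}\label{ideal}
For uniform $\gamma$, the $Y_d(\gamma)$ have the costs $\nu_k(d,y)$ over $E$, with
the error and the failure probability of Corollary~\ref{span}.
\end{lem}

\begin{proof}
We may include random $\gamma_{ab}$ for all $|a|<b$, since the extra ones have no
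effect. Then the $v_i$ with $i\ge1$ are independent, and $v_i$ is uniform in an
affine hyperplane of $E_{2i}$. Moreover
$Y_d=E_{2(b-k)_+}+\langle v_i:|b-k|<i\le b\rangle$. The cost given by
Corollary~\ref{span} is $\nu_k(d,y)$, up to rounding.
\end{proof}

\subsection{Proof of Proposition~\ref{random} for $\theta=1$}
The solution given by Lemma~\ref{solve} could be correlated with the tests. We
break the correlation by a perturbation of low rank.

Fix $K$ and put $\lambda=k/K$. Independently of $l$ and the tests, choose a
uniform linear map $U\colon\F^{10\lambda}\to H$ and uniform vectors
$\xi_j\in\F^{10\lambda}$. Put $l'_j=l_j+U\xi_j$. The tuple $l'$ is uniform and
independent of $U$.

Treat $l'$ in $K$ successive batches of $\lambda$ vectors. Project each batch to
the sites not filled by the earlier ones, where it is uniform. Apply
Lemma~\ref{solve} with $\lambda$ in place of $k$, choosing $(f,\gamma)$ by a fixed
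rule. All frames visited depend only on $l'$, so they are independent of $U$.
Hence a.a.s.\ the following holds.
\begin{enumerate}
\item[$(*)$] In every frame $E^j$ visited, the image of $U$ projects onto every
union of two intervals of at most $\lambda$ sites each.
\end{enumerate}

Consider one batch. Condition on $l$, the tests, $U$ and the earlier $\xi_j$. This
fixes the current frame $\tilde E$, in which a member $\tilde E_h$ has been
filled. Fix a test $\rho$, indices $d,e$, a tuple $f$, and values of $\gamma$ on
$\Pi'=\Pi_d\cup\Pi_e$. Consider the event that all equations \eqref{face} indexed
by $\Pi'$ hold and that, for each $j$, the functionals $\omega(U\,\cdot\,,p_{ab})$
with $(a,b)\in\Pi'$ and $a+b=j$ are independent. Revealing the $\xi_j$ one at a
time shows that this event has probability at most $2^{-|\Pi'|}$.

Call a value of $\gamma|_{\Pi'}$ bad if $Y_d(\gamma)$ and $Y_e(\gamma)$ violate
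\eqref{cost} by more than $\eta n$, for the costs $\nu_\lambda$ and the test
$\rho(L+\tilde E_h+\cdot\,,L+\tilde E_h+\cdot)$. By Lemma~\ref{ideal} there are at
most $2^{|\Pi'|-\Omega(n^2)}$ bad values. There are only $2^{o(n^2)}$ choices of
$(\rho,d,e,f)$. So a.a.s.\ the event occurs for no such choice and no bad value.
By $(*)$ it does occur for the actual $(f,\gamma)$, which is therefore not bad.

The new member at level $h+\lambda+d$ contains $\tilde E_h+Y_d(\gamma)$. Thus each
batch adds age $\lambda$ for the tests $\rho(L+\cdot\,,L+\cdot)$. The final member
$E'_k$ differs from $L$ in at most $O(\lambda)+o(n)$ dimensions. The staircases of
successive batches have consecutive times. Let $K\to\infty$ slowly. \qed

\subsection{Proof of Proposition~\ref{random} for $\theta=0$}
Put $D=w-k$. Place the rectangle $0\le j\le k$, $0\le d\le D$ in the plane by
$(x,u)=(j+d,j-d)$, and divide it by a grid. Attach $W(0,d)=E_d$ and
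$W(j,D)=E_{D+j}$ to the grid points on two sides. A \emph{swap} of a cell
$[j,j']\times[d,d']$ changes the frame only between $W(j,d)$ and $W(j',d')$. It
produces a member $W(j',d)$ complementary to $W(j,d')$ modulo $W(j,d)$. If all
cells are swapped in turn, the same complementarity holds in every subrectangle of
the grid. Hence, with $L'=W(k,0)$,
\begin{equation}\label{grid}
W(j,d)=(L'\cap E_{D+j})\oplus E_d.
\end{equation}
In particular, $L'$ determines all the $W(j,d)$.

Use a $K\times K$ grid, with cells of size $k'\times D'$. If $\psi$ has slope
$+\frac12$ across a cell, cut the cell into $K^3$ slabs of size $h\times D'$. A
slab has $2^{hD'}$ possible complements. They make up at least a quarter of all
$h$-dimensional subspaces, and by Lemma~\ref{gram} at least a quarter of them are
nondegenerate. By Lemmas~\ref{solve} and~\ref{match}(b), at least $2^{hD'-3}$ of
them are reached by $h$ staircases and a correction. By \eqref{grid}, the cell has
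$2^{k'D'-O(K^3)}$ swaps with distinct outcomes. Their timings stay within $O(h)$
of the cell. Cells with slope $-\frac12$ are treated by reflection.

Only $O(K)$ cells meet a breakpoint, and for each of them one swap is enough.
Extend the frame to a complete flag and cut the cell into unit squares. At a
square with center $(x,u)$, change the member of dimension $x$, at time
$u+\psi(x)$. For even $x$, exactly two of the three subspaces between the adjacent
members are nondegenerate, and we pass from one to the other. For odd $x$ no gate
is needed. Gates at adjacent levels get times differing by an odd integer, so this
is a timing.

We have reached $2^{kD-O(n^2/K)}$ distinct subspaces $L'$, with timing errors
$O(n/K)$. Delete the corrections, and let $K\to\infty$ slowly. The bases of the
subspaces $L'$ have density $2^{-o(n^2)}$ in $H^k$. By Lemma~\ref{blowup},
a.a.s.\ $L\approx L'$ for one of them. Then \eqref{grid} gives
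$E'_{k+d}\approx L+E_d$, which implies age $0$ for all tests. \qed

\section{Crossing of two flags}\label{s:cross}

\begin{prop}\label{block}
Let $E$ be a frame of $H$, and let $\dim L=k+o(n)$ with $k=\Theta(n)$ and
$k\le w$. Suppose $\rk(L+E_d)\ge k+d-o(n)$ whenever $k+d\le w$. Then, for any
shear and any family of tests, some circuit inserts $L$.
\end{prop}

\begin{proof}
Fix a large integer $R$, and put $\mu=k/R$ and $\kappa=\mu/(100R^2)$. Let $P$ be
the sum of $L$ and $\mu$ random vectors. We insert random vectors of $P$ in rounds
of $\kappa$, and stop when their number $j$ reaches $k-\mu$. Write $E$ for the
current frame. We maintain that $E_j$ lies in $P$ up to $o(n)$ dimensions and
that, for $j\le x,y\le w$,
\begin{align}
\rk(P+E_x)&\ge\min(k-j+x,\ w)-o(n),\label{inv1}\\
\rk(P+E_x,E_y)&\ge\min(x+\mu,\ y)-o(n).\label{inv2}
\end{align}
For $j=0$, these follow from the hypothesis and from the choice of $P$.

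\emph{One round.} The \emph{walls} of the round are the levels
$z\equiv Rj\pmod{R^2\kappa}$ in $[j+R^2\kappa,w-R^2\kappa]$. They cut $(j,w]$ into
intervals of length between $R^2\kappa$ and $2R^2\kappa$. By \eqref{inv2}, $P$
projects onto each interval, once we enlarge $P$ by $o(n)$ dimensions. Draw
$\kappa$ uniform vectors of $P$, with span $Q$. We carry this tuple down through
the intervals.

In the top interval the tuple is uniform, and Proposition~\ref{random} inserts it.
Next consider an interval $(z^-,z]$ below a wall $z$. After a correction in the
window just treated, the component of the tuple above $z$ lies in $(z,z+3\kappa]$.
Apply a uniformly random patch on $(z-2\kappa,z+3\kappa]$. We claim that the
component of the tuple in the \emph{window} $(z^-,z+3\kappa]$ is now within $o(1)$
of uniform.

Before the patch, its component in $(z^-,z]$ is uniform. Given this component, the
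vectors are uniform in cosets of the kernel $N$ of the projection of $P$ to
$(z^-,z]$. Consider the form on $P$ which pairs the components above $z$. It is
unaffected by the earlier windows of this round. If $w-z\ge\mu/2$, then by
\eqref{inv1} its rank on $N$ is at least $\mu/2-4R^2\kappa-o(n)$. Otherwise
\eqref{inv2} shows that $P$ projects onto $(z^-,w]$ up to $o(n)$, and that rank is
$w-z-o(n)$. In both cases it exceeds $3\kappa$. By Lemma~\ref{gram}, the Gram
matrix of the components above $z$ is nearly uniform, given the components in
$(z^-,z]$. The same is true of a uniform tuple in the window. For both tuples, the
components in $(z-2\kappa,z]$ are a.a.s.\ linearly independent. By Witt's theorem,
these data determine the law after the patch. This proves the claim.

So Proposition~\ref{random} applies in each window. When all windows are done,
apply a second random patch on $(z-2\kappa,z+3\kappa]$ at each wall. Call the
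resulting frame $E'$. Then $E'_{j+\kappa}\approx E_j+Q$.

\emph{The invariants.} The members $E'_{j+\kappa+d}$ have age $\theta\kappa$ over
the chain $(Q+E_{j+y})_y$. Outside the interiors of the patches, this comes from
the windows. Indeed, in \eqref{cost} we need no old member above the level of the
new one, so the first patches play no role. Also, the term $d$ in the minimum
defining $\nu_{\theta\kappa}(d,y)$ is irrelevant for $d\ge\kappa$, so the lower
end of a window matters only for the lowest window. Inside a patch, the assertion
follows from the costs of a random refinement, because $\nu_{\theta\kappa}(d,y)$
is nondecreasing and $1$-Lipschitz in $d$.

By \eqref{mono}, condition \eqref{inv1} persists. Also, up to $o(n)$ and a.a.s.,
\begin{align*}
\rk(P+E'_{x+\kappa},E'_{y+\kappa})&\ge\rk(P+E_x,Q+E_y)\\
&\ge\min\bigl(\rk(P+E_x,E_y)+\kappa,\ \rk(P+E_x,P+E_y)\bigr),
\end{align*}
since $Q$ is spanned by $\kappa$ random vectors of $P$. As $k-j\ge\mu+\kappa$,
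this gives \eqref{inv2} for $E'$. Each round adds age $\theta\kappa$ for the tests
$\rho(P+\cdot\,,P+\cdot)$. At the end $E_j$, $P$ and $L$ differ in $O(\mu)$
dimensions. So the conditions on the final frame hold with error $O(n/R)$.

\emph{The timing.} In the round starting at $j$, time each window so that
$t+x-\psi(x)\in[2j,2j+2\kappa]$ up to $o(n)$. Time each patch so that
$t+x-\psi(x)=2j+O(\kappa)$. Follow a chain of gates, each later than the previous
one and sharing a site with it. Its time increases by at least $1$ at each step,
except when it passes from one piece to another. A passage between windows of
different rounds loses $o(n)$. Any other passage happens at a wall, and the total
loss at one wall of one round is $O(\kappa)$, uniformly in $R$.

Two different walls are at least $R\kappa$ levels apart or at least $R$ rounds
apart. Between losses at them, the time therefore grows by at least
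$R\kappa/2-O(\kappa)$. All times lie in an interval of length $O(n)$, so a chain
loses $O(n/R)$ in total. Delay each gate by the largest total loss of a chain
ending there. This gives a timing with error $O(n/R)$. Let $R\to\infty$ slowly.
\end{proof}

\begin{prop}\label{cross}
Let $X_0\subset V$ have dimension $x_0$. Let $L,Y$ be flags in $V$ of lengths
$k,D=\Theta(n)$, and put $X(j,d)=X_0+L_j+Y_d$. Let $\Sigma$ be the rectangle
$[0,k]\times[0,D]$, placed in the plane by $(x,u)=(x_0+j+d,j-d)$. Suppose that
\[
\rk X(j,d)=x_0+j+d-o(n)\qquad\text{on }\Sigma.
\]
Fix a shear and a family of tests on $Y_D$. Then there are a flag $Y'$ in $Y_D$ of
age $\theta k$ over $Y$, and a circuit fitting $\Sigma$ which connects the flags
on its earlier and later boundaries. Here the side $j=k$ carries the subspaces
$X_0+L_k+Y'_d$, and the other sides carry the $X(j,d)$.

Such a circuit also exists when $\Sigma$ is the triangle $j+d\le k=D$, provided
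$X(k,0)\approx X(0,k)$.
\end{prop}

\begin{proof}
As in Lemma~\ref{match}(a), choose nested nondegenerate subspaces approximating
the smallest and the largest $X(j,d)$. Project to the orthogonal complement $H$ of
the first in the second. We may thus assume $X_0=0$. In the rectangular case we
may also assume $H=L_k\oplus Y_D$, and we pull the tests back along the projection
to $Y_D$. Add the tests $\rk(L_i+\cdot\,,L_i+\cdot)$.

Start from a frame $E$ approximating the earlier boundary, and cut $[0,k]$ into
$K$ equal intervals $[j,j']$. Suppose we have reached a frame $E^j$ with
$E^j_j\approx L_j$, equal to $E$ from level $D+j$ on, whose members $E^j_{j+d}$
with $d\le D$ have age $\theta j$ over $(L_j+Y_y)_y$. By \eqref{mono},
\[
\rk(L_{j'}+E^j_{j+d})\ge j'+d-o(n)\qquad\text{for }(j',d)\in\Sigma.
\]
So Proposition~\ref{block} inserts the component of $L_{j'}$ in
$(j,\min(D+j',\dim H)]$, and this produces $E^{j'}$. The timings stay within
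$O(n/K)$ of $\Sigma$. In the rectangular case, let $Y'_d$ be the projection of
$E^k_{k+d}$ to $Y_D$. Let $K\to\infty$ slowly.
\end{proof}

\section{Approximate circuits of depth $2n$}\label{s:approx}

\begin{prop}\label{approx}
For any frames $F,F'$ of $V$, there are a frame $G$, a circuit $C_1$ from $F$ to a
frame $\approx G$, and a circuit $C_2$ from $G$ to $F'$, with timings satisfying,
up to $o(n)$,
\[
0\le t\le n+|x-n|\ \text{ on }C_1,\qquad n+|x-n|\le t\le2n\ \text{ on }C_2.
\]
\end{prop}

\subsection{Halving both frames}

\begin{lem}\label{half}
There are a decomposition $V=\cA\oplus\cB$, flags $A,A'$ of $\cA$ and flags $B,B'$
of $\cB$, all of length $n$, such that $A_a\oplus B_a\approx F_{2a}$ and
$A'_a\oplus B'_a\approx F'_{2a}$, and such that
\begin{equation}\label{an}
A_a\oplus B_b\text{ and }A'_a\oplus B'_b\text{ are almost nondegenerate for }a\ge b.
\end{equation}
\end{lem}

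\begin{proof}
Mark $K=\lfloor\log n\rfloor$ equally spaced levels. Any two flags have a common
adapted basis. So $V=\bigoplus V_p$, with at most $K^2$ summands, in such a way
that each marked member of $F$ or $F'$ is a sum of some $V_p$. Choose independent
uniform subspaces $\cA_p\subset V_p$ of dimension $\lfloor\frac12\dim V_p\rfloor$,
and complements $\cB_p$. Put $\cA=\bigoplus\cA_p$ and $\cB=\bigoplus\cB_p$. The
flags are obtained by refining the intersections with the marked members.

For marked levels $x<y$, the symplectic space $F_y/F_x\cong F_y\cap F_x^\perp$ is
a direct sum of some $V_p$. It suffices to bound the radical of the corresponding
sum of the $\cA_p$. For a vector $v$ of this space, let $S$ be the set of $p$ with
$v_p\ne0$, and $T$ the set of $p$ with $\omega(v,V_p)\ne0$. Let $d_S,d_T$ be the
total dimensions of these sets of summands. At most $2^{\min(d_S,d_T)}$ vectors
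have given $S$ and $T$. Each lies in the radical with probability at most
$2^{K^2-(d_S+d_T)/2}$. So the radical has expected size at most $8^{K^2}$. Hence
a.a.s.\ all these radicals, for $F$ and for $F'$, have dimension at most
$\sqrt n$.
\end{proof}

\subsection{The tiling}
The diagonals cut the square $0\le x,u\le2n$ into four triangles. We give them
coordinates in $[0,n]$, and attach a subspace to each point, as follows.
\[
\begin{array}{c|c|c|c}
\text{triangle}&(x,u)&\text{range}&\text{subspace}\\ \hline
\text{initial}&(a+b,\ a-b)&a\ge b&A_a\oplus B_b\\
\text{final}&(a'+b',\ 2n-a'+b')&a'\ge b'&A'_{a'}\oplus B'_{b'}\\
\text{upper}&(n+b+b',\ n-b+b')&b+b'\le n&\cA+B_b+B'_{b'}\\
\text{lower}&(a+a'-n,\ n+a-a')&a+a'\ge n&A_a\cap A'_{a'}
\end{array}
\]
The descriptions agree on the diagonals. Time reversal exchanges primed and
unprimed data. Reflection replaces $\cA,\cB$ by $\cA^\perp,\cB^\perp$, with the
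flags $(\cA+B_b)^\perp$ and $(A_a+\cB)^\perp$, and likewise for the primed flags.
It exchanges the upper and lower triangles and the roles of $A$ and $B$. Ages of
$A$ and $A'$ are always understood after reflection.

Fix $K$ and put $M=n/K^2$. Divide $[0,2n]$ into \emph{stripes} of length $n/K$.
Let $\psi$ have slopes $+\frac12$ and $-\frac12$ alternately on the stripes, with
$|\psi|\le n/K$. Cut each triangle into cells along the lines where a coordinate
is a multiple of $M$. Discard the half-cells along $u=0$ and $u=2n$. The
\emph{tiles} are:
\begin{itemize}
\item the cells centered on the boundary of a stripe, including the half-cells
along $x=0$ and $x=2n$;
\item the \emph{runs}, that is, the maximal rows of other cells in one stripe and
one triangle. The cells of a row have a common range of $x+u$ if the slope is
positive, and of $x-u$ if it is negative.
\end{itemize}

We apply Proposition~\ref{cross}, or one of its symmetric forms, to every tile.
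Each application to a rectangle \emph{renews} a segment of one of the four flags,
replacing $Y$ by $Y'$. A run renews the flag whose index varies along it, with age
$M$. Thus $B,A'$ are renewed in the stripes of positive slope, and $A,B'$ in the
others. A cell on the boundary of a stripe renews either flag of its triangle,
with age $0$.

The initial triangle is treated in the direction of increasing $u$, and the final
one in that of decreasing $u$. After that, the upper triangle is treated in the
direction of increasing $x$, and the lower one in that of decreasing $x$. Such
orders exist because convex polygons with disjoint interiors can be removed one at
a time by translation in any given direction \cite{GY}. The \emph{front} is the
boundary of the part not yet treated. A point on the edge of a tile receives its
subspace from the table, using the flags current when it lies on the front. It
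remains to verify the rank hypothesis for every tile.

\subsection{Ages along the front}
Put $\tau_0=20n/K$. Before starting, refine each flag randomly on consecutive
intervals of length $2\tau_0$. Then refine it randomly on the intervals cut out by
their midpoints. By Lemma~\ref{add}, first the midpoints and then all members have
age $\tau_0$ over the original flag. Here the zero and the full member may be
given any age. No member moves by more than $O(n/K)$ dimensions.

At every refinement or renewal we use the tests obtained by fixing the other
arguments of
\[
\rk(A_a+B_b,\ A_a+B_b)\qquad\text{and}\qquad
\rk(\cA+B_b+B'_{b'},\ \cA+B_e+B'_{e'})
\]
at original or current members, together with their symmetric forms. By
\eqref{mono}, property \eqref{an} persists. This verifies the rank hypothesis in
the initial and final triangles. The second family of tests allows us to use
\eqref{cost} in all four arguments at once.

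Let $\varphi(x)$ be $10n/K$ plus the measure of the set of levels in $[0,x]$ which
lie in a stripe of positive slope, at distance more than $2M$ from its ends. Then
$\varphi$ is nondecreasing and $1$-Lipschitz, and
\begin{equation}\label{phi}
x/2+5n/K\le\varphi(x)\le x/2+15n/K.
\end{equation}

\begin{lem}\label{ages}
At a point of level $x$ on the front in the initial or upper triangle, the current
member $B_b$ has an age $\tau\ge\tau_0$ over the original flag with
$\tau+b\ge\varphi(x)$.
\end{lem}

\begin{proof}
If $x\le2b+2M$, the second bound follows from $\tau\ge\tau_0$ and \eqref{phi}.
This covers the starting front. On a tile which does not renew $B$, the function
$\varphi$ is constant, so nothing changes.

Suppose a tile renews the segment $[b_0,b_1]$. Let the old $B_y$ have level $x(y)$
and age $\tau(y)$. The new $B_b$ has level $x(b)+M$, and its costs are
$c=\nu_{\theta M}(b-b_0,y-b_0)$ for $y\ge b_0$. Put $\bar y=\min(y,b_1)$. By
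Lemma~\ref{add}, we may give it the age $\tau'$ defined by
\[
\tau'+b=\min_{y:\ c<b}\bigl(\tau(\bar y)+\bar y+2c\bigr).
\]
Since $c\ge(b-\bar y)_+$, we get $\tau'\ge\tau_0$ and $\tau'+b\ge\varphi(x(b))$.
This suffices if $\varphi$ is constant on $[x(b),x(b)+M]$. That is the case in the
cells on the boundary of a stripe, and within $M$ of an end of a run adjacent to
such a cell. Within $M$ of an end on the starting front, the new level is at most
$2b+2M$, which was treated above.

In the remaining cases the tile is a run, $b\le b_1-M$, and either $b\ge b_0+M$ or
$b_0=0$. Then $c<b$ implies $2c\ge(M+b-\bar y)_+$. Therefore
\[
\tau(\bar y)+\bar y+2c\ge\varphi(x(\bar y))+(M+b-\bar y)_+\ge\varphi(x(b)+M).
\qedhere
\]
\end{proof}

The same holds for the other three flags, by symmetry.

\subsection{Proof of Proposition~\ref{approx}}
Let $(b,b')$ be a point of a tile of the upper triangle which is about to be
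treated, and put $x=n+b+b'$. The tile spans at most $n/K$ levels. By
Lemma~\ref{ages} and \eqref{phi}, the current members $B_b$ and $B'_{b'}$ have
ages with $\tau+b\ge x/2$ and $\tau'+b'\ge x/2$. We omit errors $o(n)$ in the
following computation. Using \eqref{cost} in all four arguments, we get
\[
\rk(\cA+B_b+B'_{b'})-n\ge
\min_{y,y',z,z'}\bigl(r+c(y)+c(z)+c'(y')+c'(z')\bigr).
\]
Here $n+r$ is $\rk(\cA+B_y+B'_{y'},\cA+B_z+B'_{z'})$ for the \emph{original}
flags. Each cost satisfies $c(y)\ge(b-y)_+$, and either $c(y)\ge b$ or
$c(y)\ge x/4-y/2$. The same holds for $c'$, with $b'$ in place of $b$. Since
$x\le2n$, these bounds survive when an index above $n$ is replaced by $n$. By
\eqref{an} with $a=n$, and by counting dimensions,
\[
r\ge\min(y,z),\qquad r\ge\min(y',z'),\qquad r\ge\tfrac12(y+y'+z+z')-n.
\]
If one of the costs $c'$ is at least $b'$, the first bound shows that the sum is
at least $b+b'$. If one of the costs $c$ is at least $b$, the second bound does.
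Otherwise the third bound shows that the sum is at least $x-n=b+b'$. So the rank
hypothesis holds in the upper triangle. By reflection it holds in the lower one.

Every tile now has a circuit. Concatenate them in the direction of increasing $u$,
with the final triangle last. The flags on the first and last boundaries are
within $O(n/K)$ dimensions of $F$ and $F'$, and $t=u+O(n/K)$. Let $K\to\infty$
slowly, and apply Lemma~\ref{match}(c) at both ends. Let $C_2$ be the circuit of
the final triangle and $C_1$ the rest. Define $G$ by running $C_2$ backwards from
$F'$. \qed

\section{Proof of Theorem~\ref{main}}\label{s:main}

\subsection{Sweeping up an error}

\begin{lem}\label{sweep}
Suppose that the component of a subspace in $(x_0,x_1]$ has dimension $o(n)$.
There is a circuit on $(x_0,x_1]$, acting as a correction and timed by
$t=-x/2+o(n)$, after which this component lies in $(x_0,x_0+o(n)]$.
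\end{lem}

\begin{proof}
Take a basis of the component. We bring its $i$th vector into the first $i$ sites
by two descending staircases which stop at site $i$. The first makes the vector
nonzero on every site from the top of its support down to site $i$. The second
clears these sites from the top. Earlier vectors are undisturbed. There are $o(n)$
staircases, which gives the timing and shows that the new frame is $\approx$ the
old one. By Lemma~\ref{match}(c), further patches of length $o(n)$ turn the whole
circuit into a correction. They enlarge the support by $o(n)$.
\end{proof}

\subsection{The upper bound}
Apply Proposition~\ref{approx} to $F$ and $F'=gF$. We modify $C_1$ so that it ends
exactly at $G$. Fix $K$ and put $x_i=n+in/K$. For $i=0,1,\dots,K-1$ in turn, we
make the final member at level $x_i$ equal to $G_{x_i}$, keeping the final frame
$\approx G$.

Choose $t_i=x_i+o(n)$ larger than the times of all gates at level $x_i$. The gates
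in the cone
\[
t+|x-x_i|/2\le t_i
\]
can be performed before all others. No other gate has level $x_i$, or level
$x_{i-1}$ if $i>0$. So after these gates the member at level $x_i$ is
$\approx G_{x_i}$, and for $i>0$ the member at level $x_{i-1}$ equals
$G_{x_{i-1}}$.

At this moment, apply Lemma~\ref{sweep} to $G_{x_i}$ on $(x_i,2n]$. Apply its
reflection to $G_{x_i}^\perp$ on $(x_{i-1},x_i]$, or on $(0,x_0]$ if $i=0$. Time
both circuits along the boundary of the cone. Now $G_{x_i}$ lies between two
members of the frame at levels $x_i\pm o(n)$, so a patch of length $o(n)$ makes it
a member. Then perform the remaining gates, delayed by $o(n)$. What we inserted is
a correction, so the final frame is still $\approx G$. The levels treated earlier
remain exact. The bound $t\le x+o(n)$ still holds at levels above $x_i$, and
elsewhere the bound on $C_1$ holds up to $n/K+o(n)$.

Treat $i=-1,\dots,1-K$ in the same way, by reflection. Finish with patches between
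consecutive levels $x_i$. The circuit now moves $F$ exactly to $G$, with
$-o(n)\le t\le n+|x-n|+O(n/K)$. Follow it by $C_2$, delayed by $O(n/K)$. The total
depth is at most $2n+O(n/K)$ for large $n$. Since $K$ and the sequence of
operators $g$ were arbitrary, $\dep(n)\le2n+o(n)$.

\subsection{The lower bound}
Let $g$ reverse the qubits. Then $F_x\cap gF_x$ has codimension $\min(x,2n-x)$ in
$F_x$. Only gates at level $x$ change this codimension, each by at most $1$. So
the levels $2\lfloor n/2\rfloor$ and $2\lfloor n/2\rfloor+2$ together carry at
least $2n-2$ gates. All of these involve one common qubit. \qed

\section{Proof of Corollary~\ref{cor}}\label{s:cor}

For (i), apply Theorem~\ref{main} along the Hamiltonian path, and note that a
layer has at most $n/2$ gates. For (ii), linear reversible maps are Clifford
operators, and the reversal used for the lower bound is one of them. \qed

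\end{document}
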